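\documentclass[11pt]{amsart}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\D{\mathbb{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Self-maps of the disc with constant principal stretches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study homeomorphisms of plane domains whose differential has two distinct constant singular values. We solve Gevirtz's transformation problem for round discs: no such map of class $W^{2,2}_{\rm loc}$ takes a disc onto a disc. No regularity at the boundary is assumed. The exponent is sharp, since there are examples in $W^{2,p}$ for every $p<2$. The proof combines a Riccati equation along the principal lines with an analysis of these lines at the boundary.
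\end{abstract}

\maketitle

\section{Introduction}

In \cite{G1} Julian Gevirtz began a systematic study of the plane maps whose principal stretches, that is, the singular values of the differential, are two distinct constants. These maps describe the deformations of a sheet in which the amounts of stretching are fixed by the material, while their directions may vary from point to point. They solve a nonlinear hyperbolic system, whose characteristics form one of the Hencky--Prandtl nets of plane plasticity \cite{Hill}. Local solutions depend on two functions of one variable, but the curvatures of the characteristics satisfy Riccati equations, and for this reason a solution defined on the whole plane is affine \cite{G1}. The same blow-up argument is used in \cite{BDOR} for the graphs of these maps in $\R^4$.

Gevirtz's \emph{transformation problem} asks when a given domain can be mapped onto another one by a homeomorphism with constant principal stretches and locally Lipschitz differential. In \cite{G2} he found a necessary condition of isoperimetric type, proved that the characteristics have tangents where they meet a smooth boundary, and determined all the self-maps of a half-plane. Self-maps of the hyperbolic plane were studied by Chuaqui and Gevirtz in \cite{CG}.

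The purpose of this article is to solve the problem when both domains are round discs. To our knowledge this case was open even for maps which are smooth up to the boundary. Area and perimeter give no obstruction here. Nor is there a topological one, because every noncircular ellipse has such self-maps (Example \ref{ellipse}). Our result is the following.

\begin{theorem}\label{main}
Let $m_1>m_2>0$. There is no homeomorphism of class $W^{2,2}_{\rm loc}$ between two open round discs whose principal stretches are $m_1$ and $m_2$ almost everywhere. On the other hand, for every $m>1$ the unit disc has a self-homeomorphism with principal stretches $m$ and $1/m$ which belongs to $W^{2,p}$ for all $p<2$.
\end{theorem}

In Section \ref{prelim} we fix the notation, give the examples, and attach a real number to each arc which ends on the unit circle. In Section \ref{structure} we derive the structure equations. We show that a solution of class $W^{2,2}_{\rm loc}$ has a locally Lipschitz differential, and we bound the lengths of its principal lines.

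In Section \ref{boundary} we follow the principal lines to the boundary, where we obtain inequalities for the two Riemann invariants. In Section \ref{caps} we prove that the lines of least stretch cut off arbitrarily short arcs of the circle. The lines which do so have a definite curvature, and this forces a line of greatest stretch, almost normal to the circle at one end, to return to the circle within a length smaller than $4/3$.

In the last section we compare the chord of this line with the chord of its image and reach a contradiction. We also give a consequence for surfaces in $\R^4$.

\section{Preliminaries}\label{prelim}

\subsection{Principal stretches}

We identify $\R^2$ with $\C$ and denote the open unit disc by $\D$. Suppose that $f$ is a map as in the first claim of Theorem \ref{main}. It is Lipschitz, so $m_1m_2$ is the ratio of the areas of the two discs. Its Jacobian belongs to $W^{1,2}_{\rm loc}$ and takes only the values $\pm m_1m_2$, so it is constant. Composing with similarities we may therefore assume that $f:\D\to\D$ preserves orientation and area, and that its principal stretches are $m$ and $1/m$, with $m>1$. We set
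\[ k=m^2,\qquad \omega=(k-1)\frac{\pi}{2}. \]

The functions $f_z$ and $f_{\bar z}$ have the constant moduli $(m\pm 1/m)/2$. A map of class $W^{1,2}$ from a disc to the circle has an argument of class $W^{1,2}$, see \cite{BZ}. Writing the arguments of $f_z$ and $f_{\bar z}$ as $\phi-\theta$ and $\phi+\theta$, we get real functions $\theta,\phi\in W^{1,2}_{\rm loc}(\D)$ such that the unit vector fields $T_1=e^{i\theta}$ and $T_2=ie^{i\theta}$ satisfy
\begin{equation}\label{frame}
df(T_1)=m\,e^{i\phi},\qquad df(T_2)=\frac1m\,ie^{i\phi}.
\end{equation}
We are free to add $\pi$ to both functions, or a multiple of $2\pi$ to either of them.

\begin{example}\label{ellipse}
Let $a>b>0$. The linear map $(x,y)\mapsto(-ay/b,\,bx/a)$ preserves the ellipse $x^2/a^2+y^2/b^2<1$, and its principal stretches are $a/b$ and $b/a$.
\end{example}

\begin{example}\label{spiral}
Let $\tau=m-1/m$. The classical spiral map $z\mapsto z\,e^{i\tau\log|z|}$ (see \cite{John}) is a self-homeomorphism of $\D$. In the polar frames its differential is the matrix $\left(\begin{smallmatrix}1&0\\ \tau&1\end{smallmatrix}\right)$, whose singular values are $m$ and $1/m$. Its second derivatives are $O(1/|z|)$, so it belongs to $W^{2,p}(\D)$ for all $p<2$.
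\end{example}

\subsection{Arcs ending on the circle}

By an \emph{arc} we mean a simple piecewise $C^1$ curve $c:[0,\ell)\to\D$ of finite length, parametrized by arc length, which tends to a point $E\in\partial\D$. We allow finitely many corners, all of them right angles. We choose a determination $\vartheta(0)$ of the angle of $c'(0)$ and continue it along $c$, with jumps $\pm\pi/2$ at the corners. This gives the tangent angle $\vartheta(t)$.

\begin{defi}
Let $a$ be the limit, as $t\to\ell$, of the continuous argument of $c(t)-c(0)$ whose initial value is $\vartheta(0)$. The \emph{exit angle} $s(c)$ is the real number $s$ such that $e^{is}=E$ and $|s-a|<\pi/2$.
\end{defi}

This number exists because $\langle E-z,E\rangle>0$ for all $z\in\D$. The next lemma follows from Hopf's secant argument \cite{Hopf}.

\begin{lemma}\label{exit}
The exit angle has the following properties.
\begin{itemize}
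\item[(i)] It does not change when an initial piece of the arc is removed.
\item[(ii)] If $\vartheta(t)$ has a limit $\vartheta(\ell)$, then $|\vartheta(\ell)-s(c)|\leq\pi/2$.
\item[(iii)] If $c$ and $\tilde c$ meet in $\D$ only at their common initial point, and $\vartheta(0)<\tilde\vartheta(0)$, then $s(c)\leq s(\tilde c)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $c(\ell)=E$. On the triangle $0\leq t<t'\leq\ell$ there is a continuous argument $A(t,t')$ of $c(t')-c(t)$ which tends to $\vartheta(t+)$ as $t'$ decreases to $t$. The function $A(t,\ell)$ is a continuous argument of $E-c(t)$, and this vector stays in an open half-plane. Hence $|A(t,\ell)-s(c)|<\pi/2$ for all $t$, which gives (i). Letting $t\to\ell$ we get (ii). For (iii), lift the two arcs to the universal cover of $\overline\D\setminus\{c(0)\}$, which is a strip. The lifts cross the strip and are disjoint in its interior, so they cannot reach its two sides in opposite orders.
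\end{proof}

\section{Structure equations}\label{structure}

From now on $f:\D\to\D$ is a map of class $W^{2,2}_{\rm loc}$, normalized as in Section \ref{prelim}. We put
\begin{equation}\label{invariants}
\eta=k\theta-\phi,\qquad \xi=k\phi-\theta,\qquad\mbox{so that}\qquad (k^2-1)\theta=k\eta+\xi,
\end{equation}
and
\[ \kappa_1=\dv T_1=T_2\theta,\qquad \kappa_2=\dv T_2=-T_1\theta. \]
The following equations are well known for regular solutions, see \cite{G1}.

\begin{lemma}\label{equations}
We have $T_1\eta=0$ and $T_2\xi=0$ almost everywhere. Moreover $\dv(\kappa_jT_j)=0$ in the sense of distributions, that is,
\begin{equation}\label{riccati}
T_j\kappa_j=-\kappa_j^2,\qquad j=1,2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_1,\sigma_2$ be the coframe dual to $T_1,T_2$. Then
\[ dz=e^{i\theta}(\sigma_1+i\sigma_2),\qquad df=e^{i\phi}(m\sigma_1+im^{-1}\sigma_2). \]
Since both forms are closed,
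\[ d\sigma_1=d\theta\wedge\sigma_2=k^{-1}d\phi\wedge\sigma_2,\qquad
d\sigma_2=-d\theta\wedge\sigma_1=-k\,d\phi\wedge\sigma_1, \]
which is the first claim. Thus $\nabla\eta=(T_2\eta)T_2$ and $\nabla\xi=(T_1\xi)T_1$. By (\ref{invariants}), the fields $\kappa_1T_1$ and $\kappa_2T_2$ are constant multiples of $i\nabla\eta$ and $i\nabla\xi$, so they have zero divergence.
\end{proof}

\subsection{Regularity}

\begin{prop}\label{regularity}
The functions $\theta$ and $\phi$ are locally Lipschitz in $\D$, and their gradients belong to $L^1(\D)$.
\end{prop}

\begin{proof}
Let $T$ be one of the fields $\pm T_1,\pm T_2$ and let $\kappa=\dv T$. The commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} says that, for $T\in W^{1,2}_{\rm loc}$ and $\kappa\in L^2_{\rm loc}$, the difference $T(\kappa_\varepsilon)-(T\kappa)_\varepsilon$ tends to zero in $L^1_{\rm loc}$, where the subscript denotes mollification. So $T(\kappa_\varepsilon)\to-\kappa^2$ in $L^1_{\rm loc}$ by (\ref{riccati}). Let $R$ be a Lipschitz function and let $\beta\in C^1(\R)$ have a bounded derivative. Applying the chain rule to $\beta(R\kappa_\varepsilon)$ and passing to the limit we obtain
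\begin{equation}\label{renormalized}
\dv\big(\beta(R\kappa)T\big)=\kappa\,\big[\beta(R\kappa)+\beta'(R\kappa)(TR-R\kappa)\big].
\end{equation}

First take $R=\frac12(r-|z-z_0|)_+$, with compact support in $\D$, and take $\beta$ convex, zero on $(-\infty,1]$ and strictly increasing on $[1,\infty)$. The right hand side of (\ref{renormalized}) has integral zero, and it vanishes where $R\kappa\leq1$. Where $R\kappa>1$ it is at most $-\kappa\beta'(R\kappa)/2<0$, because $\beta(y)\leq(y-1)\beta'(y)$ and $|TR|\leq1/2$. Hence $R\kappa\leq1$ almost everywhere. As this holds for the four fields, $\nabla\theta$ is locally bounded.

Now take $R=1$ and $\beta(y)=y/\sqrt{y^2+\varepsilon^2}$. Then (\ref{renormalized}) shows that $\kappa^4/(\kappa^2+\varepsilon^2)^{3/2}$ is the divergence of a field of length at most one, so its integral over $\D$ is at most $2\pi$. Letting $\varepsilon\to0$ we get $\int_\D|\kappa|\leq2\pi$. Finally, $|\nabla\phi|\leq k|\nabla\theta|$ by Lemma \ref{equations}.
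\end{proof}

Thus $f$ is a $C^1$ diffeomorphism, and $f^{-1}$ satisfies the same hypotheses as $f$. Since $\D$ is convex, both maps are $m$-Lipschitz, and they extend to $\overline\D$.

\subsection{Principal lines}

A maximal integral curve of $T_j$ will be called a \emph{$j$-line}. By Lemma \ref{equations}, read in bi-Lipschitz flow boxes, $\eta$ is constant on every $1$-line and $\xi$ is constant on every $2$-line. The $1$-lines of $f^{-1}$ are the images of the $2$-lines of $f$, and vice versa. Since the fields have no zeros, the Poincar\'e--Bendixson theorem shows that the lines are simple and that a $1$-line meets a $2$-line at most once. A half-line of finite length tends to a point of $\partial\D$.

\begin{lemma}\label{lines}
Let $\sigma(p)$ be a line of either family, parametrized by arc length, and let $\theta'(p)$ be its curvature. For almost every $p$, the line of the other family through $\sigma(p)$ has the following properties.
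\begin{itemize}
\item[(i)] Its length is finite.
\item[(ii)] If $\theta'(p)\neq0$, its half on the concave side of $\sigma$ has length at most $1/|\theta'(p)|$.
\item[(iii)] The function $\theta$ has finite total variation on its half on the convex side of $\sigma$, and on both halves if $\theta'(p)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We take for $\sigma$ a $2$-line, the other case being identical. Let $z(p,l)$ be the point reached from $\sigma(p)$ by the flow of $T_1$ at time $l$. On its maximal domain this map is injective and locally bi-Lipschitz. Its Jacobian $w=\langle z_p,T_2\rangle$ is positive almost everywhere and satisfies $w_l=\kappa_1w$ and $w(p,0)=1$. Since $\eta(z(p,l))$ does not depend on $l$, and $\xi$ is constant on $\sigma$, equation (\ref{invariants}) gives
\[ \kappa_1w=\frac{k}{k^2-1}\,w\,T_2\eta=\frac{k}{k^2-1}\,\frac{d}{dp}\,\eta(\sigma(p))=\theta'(p). \]
So $w=1+l\,\theta'(p)$ for almost every $p$, and the positivity of $w$ proves (ii). On the halves mentioned in (iii) we have $w\geq1$. Since
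\[ \iint w\,dl\,dp\leq\pi,\qquad \iint|\nabla\theta|\,w\,dl\,dp\leq\int_\D|\nabla\theta|<\infty, \]
claims (i) and (iii) follow from Fubini's theorem.
\end{proof}

\section{Principal lines at the boundary}\label{boundary}

For $z\in\D$ and $j\in\Z$, let $c_j(z)$ be the half-line which leaves $z$ with the tangent angle $\theta(z)+j\pi/2$. It is half of a $1$-line for $j$ even, and half of a $2$-line for $j$ odd. If it has finite length we denote its exit angle by $s_j(z)$. Whenever the terms are defined, Lemma \ref{exit} gives
\begin{equation}\label{order}
s_j(z)\leq s_{j'}(z)\quad\mbox{for } j<j',\qquad s_{j+4}(z)=s_j(z)+2\pi.
\end{equation}
If $z'$ is a later point of $c_0(z)$, then
\begin{equation}\label{monotone}
s_0(z')=s_0(z),\qquad s_1(z')\leq s_1(z),\qquad s_{-1}(z')\geq s_{-1}(z).
\end{equation}
For the inequalities, compare $c_{\pm1}(z)$ with the arc which follows $c_0(z)$ up to $z'$ and then turns onto $c_{\pm1}(z')$.

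The map $f$ lifts to a homeomorphism between the universal covers of $\overline\D\setminus\{z\}$ and $\overline\D\setminus\{f(z)\}$. We choose the lift which sends the direction $\theta(z)$ at $z$ to the direction $\phi(z)$ at $f(z)$. On the boundary it is a function $S:\R\to\R$ with
\[ f(e^{is})=e^{iS(s)},\qquad S(s+2\pi)=S(s)+2\pi,\qquad 1/m\leq S'\leq m. \]
By continuity $S$ does not depend on $z$. The arc $f(c_j(z))$, with the tangent angle $\phi+j\pi/2$, has the exit angle $S(s_j(z))$. The functions
\[ U(s)=kS(s)-s,\qquad V(s)=ks-S(s) \]
are Lipschitz and strictly increasing, and both increase by $4\omega$ when $s$ increases by $2\pi$.

\subsection{Regular half-lines}

We call $c_j(z)$ \emph{regular} if it has finite length and $\theta$ has a finite limit at its end. Then $\phi$ also has a limit. By Lemma \ref{exit}(ii) these limits satisfy
\begin{equation}\label{deviation}
\theta+j\frac\pi2=s_j+\delta,\qquad \phi+j\frac\pi2=S(s_j)+\delta^*,\qquad |\delta|,|\delta^*|\leq\frac\pi2.
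\end{equation}
Here $\delta$ and $\delta^*$ are the angles which the half-line and its image make with the outer normal.

\begin{lemma}\label{ends}
Let $c_j(z)$ be regular. If $j$ is even, then $|\delta|\leq|\delta^*|$ and
\begin{equation}\label{even}
|\eta(z)-V(s_j)+j\omega|\leq\omega.
\end{equation}
If $j$ is odd, then
\begin{equation}\label{odd}
|\xi(z)-U(s_j)+j\omega|\leq\omega.
\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be even and let $E$ be the end point. Choose one of the two arcs of the circle which leave $E$. Let $a\in[0,\pi]$ be the angle between it and the half-line, and let $a^*$ be the corresponding angle at $f(E)$. Thus $a=\pi/2\pm\delta$ and $a^*=\pi/2\pm\delta^*$, with the same sign. Let $P$ be the point of the half-line at arc length $r$ from $E$. As $r\to0$,
\[ |P-E|=r+o(r),\qquad |f(P)-f(E)|=mr+o(r). \]

Suppose first that $a<\pi/2$. The distance from $P$ to the chosen arc is $r\sin a+o(r)$, and the distance from $f(P)$ to the image of that arc is $mr\sin(\min(a^*,\pi/2))+o(r)$. Since $f$ is $m$-Lipschitz, $a^*\leq a$. In particular $|\delta|\leq|\delta^*|$.

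Now let $a$ be arbitrary. Consider the circular arc with centre $f(E)$ which goes from $f(P)$ to the boundary on the other side. Its length is $mr(\pi-a^*)+o(r)$, so its preimage has length at most $kr(\pi-a^*)+o(r)$. This preimage stays at distance at least $r+o(r)$ from $E$, and its ends are seen from $E$ under the angle $\pi-a+o(1)$. Therefore $\pi-a\leq k(\pi-a^*)$. For $a\geq\pi/2$ this yields
\[ a^*\leq\pi-\frac{\pi-a}{k}=ka-\frac{k-1}{k}\big((k+1)a-\pi\big)\leq ka. \]

We have shown that $a^*\leq ka$ on both sides, which means that $|k\delta-\delta^*|\leq\omega$. By (\ref{deviation}) we have $\eta=V(s_j)-j\omega+k\delta-\delta^*$, and (\ref{even}) follows. For $j$ odd the same argument applied to $f^{-1}$ gives $|k\delta^*-\delta|\leq\omega$, which is (\ref{odd}).
\end{proof}

\subsection{Existence of tangents}

The existence of tangents at the boundary is due to Gevirtz \cite{G2}. We give a proof of the form that we need.

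\begin{prop}\label{tangents}
Every half-line of finite length is regular.
\end{prop}

\begin{proof}
Passing to $f^{-1}$, or adding $\pi$ to $\theta$ and $\phi$, we may assume that the half-line is $c_0(z)$. Let $z_t$, $0\leq t<\ell$, be its points, and put $s_0=s_0(z)$. Along it $\xi'=(k^2-1)\theta'$, so we must show that $\xi$ converges. For almost every $t$ the exit angles $s_{\pm1}(z_t)$ are defined, and Lemma \ref{lines}(iii) and (\ref{odd}) give
\begin{equation}\label{alternative}
\begin{array}{lcl}
\xi'\leq0 &\Longrightarrow& U(s_1(z_t))-2\omega\leq\xi\leq U(s_1(z_t)),\\[2pt]
\xi'\geq0 &\Longrightarrow& U(s_{-1}(z_t))\leq\xi\leq U(s_{-1}(z_t))+2\omega.
\end{array}
\end{equation}
By (\ref{order}) and (\ref{monotone}) the functions $s_{\pm1}(z_t)$ are monotone and stay within $2\pi$ of $s_0$. In particular $\xi$ is bounded.

\emph{First case:} both functions tend to $s_0$. Let $\varepsilon>0$. By (\ref{alternative}), on some interval $(t_0,\ell)$ we have almost everywhere $\xi'>0$ where $\xi>U(s_0)+\varepsilon$, and $\xi'<0$ where $\xi<U(s_0)-\varepsilon$. So either $\xi$ is eventually monotone, or $|\xi-U(s_0)|\leq\varepsilon$ on $(t_0,\ell)$. As $\varepsilon$ is arbitrary, $\xi$ converges.

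\emph{Second case:} one of the functions, say $s_1(z_t)$, has a limit different from $s_0$. Then the length of $c_1(z_t)$ is bounded below as $t\to\ell$. Indeed, otherwise a sequence of the arcs which follow $c_0(z)$ and turn onto $c_1(z_t)$ would coincide with $c_0(z)$ outside shrinking neighbourhoods of its end point, and their exit angles would tend to $s_0$. By Lemma \ref{lines}(ii), $\xi'\leq C$ almost everywhere near $\ell$, for some constant $C$. Hence $\xi-Ct$ is monotone and bounded there, and $\xi$ converges.
\end{proof}

Consequently Lemma \ref{ends} applies to all the half-lines of finite length.

\section{Caps}\label{caps}

\begin{defi}
A $2$-line of finite length divides $\D$ into two domains, which we call \emph{caps}. The \emph{base} of a cap is the part of its boundary which lies on $\partial\D$. The base is allowed to be a single point.
\end{defi}

Let $C$ be a cap bounded by the line $\Gamma$. By Lemma \ref{lines}(i) the $2$-lines of finite length are dense in $C$. Each of them bounds exactly one cap contained in $C$, and two such caps are nested or disjoint.

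\subsection{Existence of caps with a short base}

\begin{prop}\label{small}
There exist caps whose base is arbitrarily short.
\end{prop}

\begin{proof}
Assume that the infimum $\lambda_0$ of the lengths of the bases is positive. Choose a cap $C$ whose base is shorter than $3\lambda_0/2$, and let $I$ be the open middle third of this base. The base of every cap contained in $C$ contains $I$, so all these caps are nested.

Let $z\in C$. Take two $2$-lines $\Gamma',\Gamma''\subset C$ of finite length which cross the $1$-line through $z$ on opposite sides of $z$, and name them so that their caps satisfy $C'\subset C''$. Then $\Gamma''$ is outside $C'$, and $z$ is on the same side of $\Gamma'$ as $\Gamma''$. Hence $z\notin\overline{C'}$. Since $z$ is arbitrary and the caps are nested, there is a sequence of caps $C_n\subset C$, bounded by lines $\Gamma_n$, with $\sum\area(C_n)<\infty$.

By Proposition \ref{regularity}, the functions $\theta$ and $\phi$ have radial limits $\theta_b(s)$ and $\phi_b(s)$ at almost every point $e^{is}$. Let $\psi$ be a smooth function on $\C$ whose support meets $\partial\D$ only in $I$. Since $T_2$ is tangent to $\Gamma_n$, the divergence theorem on $C_n\cap\{|z|<r\}$ gives, as $r\to1$,
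\[ \int_I\psi\,\langle ie^{i\theta_b},e^{is}\rangle\,ds=\int_{C_n}(T_2\psi+\kappa_2\psi). \]
The right hand side tends to zero as $n\to\infty$, because $\kappa_2\in L^1(\D)$. So $\theta_b(s)\equiv s$ modulo $\pi$ almost everywhere on $I$. By (\ref{frame}) and dominated convergence, the derivative of $f(e^{is})$ is then $\pm m^{-1}ie^{i\phi_b(s)}$, and therefore $\phi_b(s)\equiv S(s)$ modulo $\pi$. We conclude that the radial limit of $\xi$ satisfies
\begin{equation}\label{countable}
\xi_b(s)-U(s)\in\pi\Z+k\pi\Z\qquad\mbox{almost everywhere on } I.
\end{equation}

On the other hand, since the areas of the $C_n$ are summable, the radius of almost every point $e^{is}\in I$ meets the lines $\Gamma_n$ at points which tend to $e^{is}$. As $\xi$ is constant on each $\Gamma_n$, the function $\xi_b$ is almost everywhere equal to a constant. This contradicts (\ref{countable}), because $U$ is strictly increasing and $\pi\Z+k\pi\Z$ is countable.
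\end{proof}

\subsection{The shape of a cap with a short base}

Let $C$ be a cap, bounded by the line $\Gamma$, whose base has a small length $\lambda\geq0$. In what follows the constants in the symbols $O(\cdot)$ depend only on $m$. Composing $f$ with rotations and using the freedom in the choice of $\theta$ and $\phi$, we arrange that $T_1$ points into $C$ along $\Gamma$ and that
\begin{equation}\label{normalization}
s_{-1}=-\lambda/2\quad\mbox{and}\quad s_1=\lambda/2\quad\mbox{on }\Gamma,\qquad S(0)=0.
\end{equation}

\begin{lemma}\label{straight}
On $\Gamma$ we have $\theta=O(\lambda)$ and $\phi=O(\lambda)$. Moreover, for $z\in\Gamma$ the half-line $c_0(z)$ has finite length and $|s_0(z)|\leq\lambda/2$.
\end{lemma}

\begin{proof}
By (\ref{odd}) we have $U(-\lambda/2)\leq\xi\leq U(\lambda/2)$ on $\Gamma$. Consider any $2$-line of finite length in $C$. For $j=-1$ or for $j=1$, the interval $[s_j,s_{j+2}]$ is a lift of the base of its cap, so it is contained in $2\pi N+[-\lambda/2,\lambda/2]$ for some integer $N$. On this line (\ref{odd}) gives
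\[ U(s_j)\leq\xi+(j+1)\omega\leq U(s_{j+2}). \]
Since $U(2\pi N)=4N\omega$, the distance from $\xi$ to $2\omega\Z$ is $O(\lambda)$. These lines are dense in the connected set $C\cup\Gamma$ and $\xi$ is continuous. So for small $\lambda$ we have $\xi=O(\lambda)$ on the whole cap.

Let $z\in\Gamma$. The half-line $c_0(z)$ stays in $C$, and by (\ref{invariants}) the oscillation of $\theta$ and of $\phi$ along it is $O(\lambda)$. Hence it has finite length, and $|s_0(z)|\leq\lambda/2$ by (\ref{order}). At its end, (\ref{deviation}) and $\xi=O(\lambda)$ give $k\delta^*=\delta+O(\lambda)$. But $|\delta|\leq|\delta^*|$ by Lemma \ref{ends}, and $k>1$. So $\delta$ and $\delta^*$ are $O(\lambda)$, and the same holds for $\theta(z)$ and $\phi(z)$.
\end{proof}

We now use the roundness of both discs to compute the curvature of $\Gamma$. Put
\[ \rho=\frac{m^4-1}{m(m^3-1)}=1+\frac{1}{m^3+m^2+m}<\frac43. \]

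\begin{prop}\label{short}
There is a point $z\in\Gamma$ such that $c_2(z)$ has length at most $\rho+O(\lambda^2)$. Moreover $z=1+O(\lambda)$.
\end{prop}

\begin{proof}
The line $\Gamma$ goes from $e^{-i\lambda/2}$ to $e^{i\lambda/2}$ with unit tangent $ie^{i\theta}$. By Lemma \ref{straight} its length is $L=\lambda+O(\lambda^3)$. In particular $\lambda>0$, and $\Gamma$ lies within $O(\lambda)$ of the point $1$. Write it as $x(p)+iy(p)$, $0<p<L$. Then $x'=-\sin\theta$ and $y=p-L/2+O(\lambda^3)$, and Green's formula gives
\[ \area(C)=\frac{\lambda-\sin\lambda}{2}-\int_0^Ly\sin\theta\,dp=\frac{\lambda^3}{12}-J+O(\lambda^5), \]
where
\[ J=\int_0^L\Big(p-\frac L2\Big)\theta\,dp=\int_0^L\frac{p(L-p)}{2}\,\theta'\,dp, \]
the last integral being improper.

The curve $f(\Gamma)$ has the arc length parameter $p/m$ and the unit tangent $ie^{i\phi}$, where $\phi=O(\lambda)$ and $\phi-\theta/k$ is constant. So the base of $f(C)$ has length $\lambda/m+O(\lambda^3)$. After a rotation of angle $O(\lambda)$ the same computation applies to $f(C)$. Additive constants in the angle do not contribute to $J$, and thus
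\[ \area(f(C))=\frac{\lambda^3}{12m^3}-\frac{J}{m^4}+O(\lambda^5). \]
Since $f$ preserves area,
\[ J=\frac{1-m^{-3}}{1-m^{-4}}\,\frac{\lambda^3}{12}+O(\lambda^5)=\frac{L^3}{12\rho}+O(\lambda^5). \]
The weight $p(L-p)/2$ has integral $L^3/12$. Hence $\theta'\geq1/\rho-O(\lambda^2)$ on a set of positive measure. At these points $-T_1$ points to the concave side of $\Gamma$, and Lemma \ref{lines}(ii) gives the result.
\end{proof}

\section{Nonexistence}

\subsection{Comparison of two chords}

\begin{lemma}\label{numbers}
There exist numbers $s\in[0,\pi]$ and $s^*\in[0,2\pi]$ such that, with $d=2\sin(s/2)$ and $d^*=2\sin(s^*/2)$,
\begin{equation}\label{system}
\frac sm\leq s^*\leq ks-\omega,\qquad d\leq\rho,\qquad d^*\geq m\big(k^2d-(k^2-1)\rho\big).
\end{equation}
\end{lemma}

\begin{proof}
Take a cap with a short base, normalized by (\ref{normalization}). Let $\gamma=c_2(z)$ be the half-line given by Proposition \ref{short}, let $\ell\leq\rho+O(\lambda^2)$ be its length and let $E=e^{is_2}$ be its end point. By (\ref{order}) we have $0\leq s_2\leq2\pi$. We put
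\[ (s,s^*)=\begin{cases}(s_2,\,S(s_2))&\mbox{if } s_2\leq\pi,\\ (2\pi-s_2,\,2\pi-S(s_2))&\mbox{if } s_2>\pi.\end{cases} \]
In both cases $s^*\geq s/m$. By Lemma \ref{straight} we have $\eta=O(\lambda)$ on $\gamma$, so (\ref{even}) gives
\[ \omega-O(\lambda)\leq V(s_2)\leq3\omega+O(\lambda). \]
Since $ks-s^*$ equals $V(s_2)$ in the first case and $4\omega-V(s_2)$ in the second one, we get $s^*\leq ks-\omega+O(\lambda)$.

Next we bound the turning of $\gamma$. By (\ref{monotone}) and Lemma \ref{straight}, $s_0=O(\lambda)$ at every point of $\gamma$. At almost every point of $\gamma$ the $2$-line has finite length, and (\ref{odd}) and (\ref{order}) give
\[ U(s_0)-2\omega\leq U(s_1)-2\omega\leq\xi\leq U(s_{-1})+2\omega\leq U(s_0)+2\omega. \]
So by (\ref{invariants}), for small $\lambda$,
\[ |\theta|\leq\frac{\pi}{k+1}+O(\lambda)<\frac\pi2\qquad\mbox{on }\gamma. \]
Therefore the chord $z-E=\int_\gamma e^{i\theta}\,dl$ has an argument $\theta_0$ such that $|\theta-\theta_0|<\pi$ on $\gamma$. For $|u|\leq\pi$ and $k\geq1$ we have $|\sin(ku/2)|\leq k|\sin(u/2)|$, that is,
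\[ 1-\cos ku\leq k^2(1-\cos u). \]
Since $\phi-k\theta$ is constant on $\gamma$, it follows that
\begin{align*}
|f(z)-f(E)|=m\Big|\int_\gamma e^{ik\theta}\,dl\Big|
&\geq m\int_\gamma\cos k(\theta-\theta_0)\,dl\\
&\geq m\big(\ell-k^2(\ell-|z-E|)\big).
\end{align*}
Finally, $z$ and $f(z)$ are within $O(\lambda)$ of the point $1$, so that
\[ |z-E|=d+O(\lambda),\qquad |f(z)-f(E)|=d^*+O(\lambda). \]
As $|z-E|\leq\ell$, all the inequalities (\ref{system}) hold up to errors $O(\lambda)$. By Proposition \ref{small} we can let $\lambda\to0$, and a convergent subsequence of the pairs $(s,s^*)$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The second claim is Example \ref{spiral}. For the first one it remains to see that the system (\ref{system}) has no solution when $m>1$. We write
\[ q=1+m+m^2\geq3m,\qquad Q=1+m+m^2q\geq5m^2. \]
Since $d\leq\rho<\sqrt2$, the number $x=\pi/2-s$ is positive and $\cos(s/2)\geq1/\sqrt2$. The first condition in (\ref{system}) reads
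\[ \frac sm\leq s^*\leq s-(m^2-1)x. \]
It implies $m(m+1)x\leq s$, that is,
\begin{equation}\label{xbound}
x\leq\frac{\pi}{2q}<\frac\pi6.
\end{equation}
The concave function $2\sin(t/2)$ lies below its tangent line at $t=s$. Using this at $t=s^*$ and at $t=\pi/3$ we get
\begin{equation}\label{concave}
d^*\leq d-\frac{(m^2-1)x}{\sqrt2},\qquad d-1\geq\frac{\pi/6-x}{\sqrt2}.
\end{equation}
We also have
\[ m(k^2-1)\rho=\frac{(m^4-1)^2}{m^3-1}=m^5-1+\frac{m^3(m-1)}{q}. \]
We insert this identity and the first inequality of (\ref{concave}) in the last condition of (\ref{system}). After division by $m-1$ we obtain
\[ Q(d-1)+\frac{(m+1)x}{\sqrt2}\leq\frac{m^3}{q}\leq\frac{m^2}{3}. \]
But by the second inequality of (\ref{concave}) and by (\ref{xbound}), the left hand side is at least
\[ \frac{1}{\sqrt2}\Big(\frac{\pi Q}{6}-m^2qx\Big)\geq\frac{\pi(Q-3m^2)}{6\sqrt2}\geq\frac{\pi}{\sqrt2}\,\frac{m^2}{3}. \]
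This is a contradiction, and the theorem is proved. \qed

\begin{cor}
Let $\Sigma$ be a smooth connected surface, properly immersed in the bidisc $\D\times\D\subset\R^4$, which accumulates on the boundary of the bidisc only at points of the torus $\partial\D\times\partial\D$. Then the principal angles between the tangent planes of $\Sigma$ and the plane $\C\times\{0\}$ cannot be constants $0<\alpha_1<\alpha_2<\pi/2$.
\end{cor}

\begin{proof}
Otherwise the two projections $\Sigma\to\D$ would be proper local diffeomorphisms, hence diffeomorphisms. So $\Sigma$ would be the graph of a diffeomorphism of $\D$ with principal stretches $\tan\alpha_2>\tan\alpha_1$, which Theorem \ref{main} excludes.
\end{proof}

\end{document}
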